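\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ren}{\R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\Ls}{\mathcal{L}^s}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A barrier for the fractional heat equation with Hardy potential]
{An explicit barrier for the fractional heat equation with the Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Abdellaoui, Medina, Peral and Primo on the equation
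$$u_t+(-\Delta)^su=\lambda\frac{u}{|x|^{2s}}+\theta u^p+f$$
in a bounded domain containing the origin, where $0<s<1$, $N>2s$, $p>1$ and $\theta\in\{0,1\}$. We obtain:
\begin{enumerate}
\item The weighted weak Harnack inequality, for all exponents $q<1+2s/N$ and all $\lambda$ up to and including the Hardy constant $\Lambda_{N,s}$.
\item For $\theta=0$, the optimal conditions on the data if $\lambda\le\Lambda_{N,s}$, and instantaneous and complete blow up if $\lambda>\Lambda_{N,s}$.
\item For $\theta=1$, existence below the critical power $p_+(\lambda,s)$, and nonexistence and blow up for $p\ge p_+(\lambda,s)$.
\end{enumerate}
Neither Moser iteration nor estimates for the perturbed heat kernel are used. Their place is taken by one subsolution, which is a finite sum of powers of $|x|$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This note concerns the problem
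\begin{equation}\tag{$P_\theta$}
\left\{
\begin{array}{rcll}
u_t+(-\Delta)^su&=&\lambda\dfrac{u}{|x|^{2s}}+\theta u^p+f&\text{in }\Omega_T:=\Omega\times(0,T),\\
u&=&0&\text{in }(\ren\setminus\Omega)\times[0,T),\\
u(\cdot,0)&=&u_0&\text{in }\Omega,
\end{array}
\right.
\end{equation}
which is linear for $\theta=0$ and semilinear for $\theta=1$. Here $\Omega\ni0$ is a bounded $C^{1,1}$ domain, $0<s<1$, $N>2s$, $\lambda>0$, $p>1$, and the data $u_0\in L^1(\Omega)$, $f\in L^1(\Omega_T)$ are nonnegative. We abbreviate
$$
Ag(x):=(-\Delta)^sg(x)=a_{N,s}\,\mathrm{P.V.}\!\int_{\ren}\frac{g(x)-g(y)}{|x-y|^{N+2s}}\,dy,
\qquad H=H_\lambda:=A-\frac{\lambda}{|x|^{2s}},
$$
where $a_{N,s}$ is such that $A$ has symbol $|\xi|^{2s}$. If $\lambda$ does not exceed the Hardy constant $\Lambda_{N,s}$, there is a unique $\gamma\in(0,\frac{N-2s}2]$ with $H|x|^{-\gamma}=0$.

For $s=1$ the linear problem goes back to Baras and Goldstein \cite{BG}, and the semilinear one is treated in \cite{APP}. The fractional theory is due to Abdellaoui, Medina, Peral and Primo \cite{AMPP}. Its central point is that positive supersolutions grow at least like $|x|^{-\gamma}$ at the origin. In \cite{AMPP} this comes from a weak Harnack inequality for $|x|^\gamma u$. The proof, modeled on \cite{FK}, uses two Moser iterations, a logarithmic estimate, the Bombieri--Giusti lemma, and weighted Sobolev and Poincar\'e inequalities. A second route to the growth rate is through the sharp two-sided bounds for the kernel of $e^{-tH}$ by Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}, from which BenAmor \cite{BA} derived lower bounds in domains. Existence for $L^2$ data and blow up for $\lambda>\Lambda_{N,s}$ were also obtained in \cite{BK}, by a spectral argument that does not give the rate.

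We prove the main results of \cite{AMPP} without any of these tools. They are the following.

First, the weak Harnack inequality holds for $|x|^\gamma u$ with the weight $|x|^{-2\gamma}$ and every exponent $q<1+\frac{2s}N$ (Theorem \ref{harnack}).

Second, if $\lambda\le\Lambda_{N,s}$, the solvability of $(P_0)$ is decided by the integrability of $|x|^{-\gamma}u_0$ and $|x|^{-\gamma}f$ (Theorems \ref{necessary} and \ref{sufficient}). If $\lambda>\Lambda_{N,s}$, there is no positive supersolution, and the solutions of the truncated problems diverge at every point (Proposition \ref{large} and Theorem \ref{blowup}).

Third, the threshold for $(P_1)$ is
$$p_+(\lambda,s):=1+\frac{2s}{\gamma}.$$
For $p<p_+$ and suitable data there are global positive solutions (Theorem \ref{existence}). For $p\ge p_+$ we have nonexistence and complete blow up (Theorems \ref{nonexistence} and \ref{blowup}). The case $p=p_+$ is not part of the statements in \cite{AMPP}.

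The idea is this. For $\beta<\gamma$, $H|x|^{-\beta}$ is a \emph{negative} multiple of $|x|^{-\beta-2s}$, so it can absorb the time derivative of a term more singular than $|x|^{-\beta}$. Hence, if $k\ge\gamma/(2s)$ is an integer and $\kappa>0$ is small,
\begin{equation}\label{model}
\sum_{j=0}^k\frac{(\kappa t)^j}{j!}\,|x|^{-j\gamma/k}
\end{equation}
is a subsolution in the unit ball. It equals $1$ at $t=0$ and has the full singularity $|x|^{-\gamma}$ for $t>0$. We use a cut-off version of \eqref{model} twice. As a barrier, it bounds supersolutions from below. Run backwards in time as a test function, it bounds their right hand sides from above.

We have not found \eqref{model} used in this way in the literature. The devices around it are known. Touching a nonlocal supersolution by a bump whose height is fed by the mass of the supersolution is an idea of Silvestre \cite{S}; see also \cite{CD}. The origin is removed by the Phragm\'en--Lindel\"of trick, and the convexity argument in Lemma \ref{dual} is a form of the inequalities of Kato and C\'ordoba--C\'ordoba \cite{CC}. The powers $|x|^{-\beta}$ with $\beta<\gamma$ also enter the integral identities of \cite[Theorem 3.1]{BGJP}. The monotone scheme and the deduction of Proposition \ref{large} follow \cite{BG,AMPP}. Treating $u^{p-1}$ as a potential is standard in the elliptic problem, where the endpoint $p=p_+$ is known \cite{BDT,F}.

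Section \ref{sec2} fixes the notions of solution and lists the classical facts that we quote. Section \ref{sec3} contains two computations for the stationary operator. The barrier and the Harnack inequality are in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} deal with the linear and the semilinear problem. An elementary cut-off estimate is proved in Appendix \ref{app}.

\section{Functional framework: notions of solution and classical facts}\label{sec2}

Let $B_r:=B_r(0)$, $\omega(x):=(1+|x|)^{-N-2s}$ and $\Ls:=L^1(\ren,\omega\,dx)$. For $\phi$ supported in a fixed ball, $|A\phi|\le C\|\phi\|_{C^2}\,\omega$. Thus $Ag$ is a distribution for every $g\in\Ls$.

We quote three groups of facts, all about the operator $A$ without potential.

\smallskip
\emph{Powers} (\cite{He,FLS}; see also \cite[Section 2.2]{BGJP}). For $0\le\beta\le\frac{N-2s}2$,
\begin{equation}\label{powers}
A|x|^{-\beta}=\Psi(\beta)|x|^{-\beta-2s},\qquad
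\Psi(\beta):=2^{2s}\frac{\Gamma(\frac{\beta+2s}2)\Gamma(\frac{N-\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{N-\beta-2s}2)},\quad\Psi(0):=0,
\end{equation}
both pointwise for $x\ne0$ and in $\mathcal D'(\ren)$. On this interval $\Psi$ increases strictly and continuously from $0$ to $\Lambda_{N,s}=\Psi(\frac{N-2s}2)$. For $0<\lambda\le\Lambda_{N,s}$ we always write $\gamma:=\Psi^{-1}(\lambda)$.

\smallskip
\emph{The free heat kernel.} The fundamental solution $p_t(x)$ of $\partial_t+A$ is a probability density in $x$, and
\begin{equation}\label{kernel}
p_t(x)\le Ct^{-N/(2s)},\qquad|\nabla^jp_t(x)|\le C|x|^{-N-j}\quad(j=0,1,2),
\end{equation}
with $C=C(N,s)$. The first bound follows by Fourier inversion. The second holds for Gaussians uniformly in the variance, and $p_t$ is an average of Gaussians by Bochner subordination.

\smallskip
\emph{The Dirichlet problem} (see \cite{CKS,LPPS}). The operator $-A$, with zero data outside $\Omega$, generates a strongly continuous contraction semigroup $S_t$ on $L^1(\Omega)$. Its kernel is symmetric, continuous and strictly positive on $(0,\infty)\times\Omega\times\Omega$. We set
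$$
\G(u_0,F)(t):=S_tu_0+\int_0^tS_{t-\tau}F(\tau)\,d\tau .
$$
For integrable data this function is in $C([0,T];L^1(\Omega))$. For bounded data it is bounded, and it is the \emph{energy solution} of $u_t+Au=F$, $u(0)=u_0$. This means that it solves the problem with $u\in L^2(0,T;H^s_0(\Omega))$ and $u_t\in L^2(0,T;H^{-s}(\Omega))$. These two norms are controlled by $\|u_0\|_{L^2}+\|F\|_{L^2(0,T;H^{-s})}$, and the comparison principle holds between energy sub- and supersolutions.

\smallskip
Weak solutions are understood as in \cite{AMPP}. Let $\mathcal T$ be the class of solutions of $-\phi_t+A\phi=\varphi$ in $\Omega_T$ that vanish outside $\Omega$ and at $t=T$, where $\varphi$ is bounded and H\"older continuous. In other words, $\phi(t)=\int_t^TS_{\tau-t}\varphi(\tau)\,d\tau$.

\begin{Definition}\label{weak}
A function $u\ge0$ with $u\in C([0,T);L^1(\Omega))$ and $u(0)\ge u_0$ is a \emph{weak supersolution} of $(P_\theta)$ if the right hand side $F$ of the equation is in $L^1(\Omega_T)$ and
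$$
\int_0^T\!\!\int_{\ren}u\,(-\phi_t+A\phi)\ge\iint_{\Omega_T}F\phi+\int_\Omega u_0\,\phi(\cdot,0)\qquad\text{for all }0\le\phi\in\mathcal T.
$$
It is a \emph{weak solution} if equality holds, $u(0)=u_0$, and $u=0$ outside $\Omega$.
\end{Definition}

Since $A\phi\le0$ outside $\Omega$, we may and do set every weak supersolution equal to $0$ there. By Fubini's theorem and the symmetry of $S_t$, the right hand side above equals $\iint_{\Omega_T}\G(u_0,F)\varphi$. So $\G(u_0,F)$ is the weak solution with right hand side $F$, and every weak supersolution satisfies
\begin{equation}\label{duhamel}
u\ge\G(u_0,F).
\end{equation}

Our local estimates hold in a larger class, in which nothing is required at the origin.

\begin{Definition}\label{local}
Let $D\ni0$ be a bounded open set and $I$ an open interval. A \emph{$\lambda$-supersolution in $D\times I$} is a function $0\le u\in L^1_{\rm loc}(I;\Ls)$ such that
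$$u_t+H_\lambda u\ge0\quad\text{in }\mathcal D'\big((D\setminus\{0\})\times I\big).$$
Then $u_t+H_\lambda u$ is a nonnegative Radon measure on $(D\setminus\{0\})\times I$. We extend such measures by zero to $\{x=0\}$.
\end{Definition}

\begin{remark}\label{extension}
Functions in $C_c^\infty(\Omega\times(-\infty,T))$ restrict to elements of $\mathcal T$. Hence a weak supersolution of $(P_\theta)$, extended by zero to $t<0$, is a $\lambda$-supersolution in $\Omega\times(-\infty,T)$, and
$$u_t+Hu\ge\theta u^p+f+u_0\otimes\delta_{t=0}.$$
\end{remark}

\section{Truncated powers and the stationary equation}\label{sec3}

In this section and the next one, $0<\lambda\le\Lambda_{N,s}$. Define
$$\ell(g):=\frac{a_{N,s}}2\int_{\ren}g\,\omega\,dx .$$
Let $0\le g\in\Ls$ be $C^2$ near a point $x$ where $g(x)=0$. Then $Ag(x)\le0$. Since $|x-y|\le1+|y|$ for $|x|\le1$, we even have
\begin{equation}\label{touch}
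Ag(x)\le-2\ell(g)\qquad\text{if }|x|\le1 .
\end{equation}

\begin{Lemma}\label{cutpowers}
Let $\eta\in C_c^\infty(B_1)$, with $0\le\eta\le1$ and $\eta=1$ near the origin, and put $h_\beta:=\eta|x|^{-\beta}$. There is $K\ge0$ such that, for all $\beta\in[0,\gamma]$ and $0<|x|\le1$,
$$
Hh_\beta+\ell(h_\beta)\le Kh_\beta-(\lambda-\Psi(\beta))\,h_{\beta+2s}.
$$
\end{Lemma}

\begin{proof}
By \eqref{powers}, $Hh_\beta+\ell(h_\beta)=e(x,\beta)-(\lambda-\Psi(\beta))h_{\beta+2s}$, where
$$e(x,\beta):=Ah_\beta-\eta A|x|^{-\beta}+\ell(h_\beta).$$
By Lemma \ref{commutator}, $e$ is continuous on $\overline{B_1}\times[0,\gamma]$. Where $\eta(x)=0$, \eqref{touch} gives $e\le-\ell(h_\beta)<0$. So $\eta$ is bounded away from zero on the compact set $\{e\ge0\}$, and therefore $e\le K\eta\le Kh_\beta$ for some $K$.
\end{proof}

The next lemma is needed only for the existence results.

\begin{Lemma}\label{super}
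Let $0\le\beta<\gamma$. There is a function $z$, with $c|x|^{-\gamma}\le z\le C|x|^{-\gamma}$ in $\Omega$, such that
$$
g:=\lambda|x|^{-2s}z+|x|^{-\beta-2s}\in L^1(\Omega)\qquad\text{and}\qquad\G(z,g)\le z\ \text{ in }\Omega\times(0,\infty).
$$
\end{Lemma}

\begin{proof}
Write $z_1:=(|x|^{-\gamma}-|x|^{-\beta})_+=|x|^{-\gamma}-|x|^{-\beta}+b$, where $0\le b\le1$ and $b=0$ in $B_1$. By \eqref{powers},
$$Hz_1=(\lambda-\Psi(\beta))|x|^{-\beta-2s}+Ab\quad\text{in }\mathcal D'(B_{1/2}),$$
and $Ab$ is bounded there. So $Hz_1\ge c|x|^{-\beta-2s}$ and $z_1\ge\frac12|x|^{-\gamma}$ in a small ball around $0$. Take $z:=Mz_1(\cdot/R)$, with $R$ and then $M$ large. It has the required size, and $Az\ge g$ in a neighborhood of $\overline\Omega$. The function $g$ is locally integrable because $\gamma+2s<N$.

The mollifications $z_\e\in C_c^\infty(\ren)$ are nonnegative and satisfy $Az_\e\ge g_\e$ in $\Omega$. By comparison, $\G(z_\e,g_\e)\le z_\e$. Now let $\e\to0$ in $L^1(\Omega)$.
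\end{proof}

\section{The barrier and the weighted weak Harnack inequality}\label{sec4}

Let $d\mu:=|x|^{-2\gamma}dx$. Our goal here is the following result.

\begin{Theorem}[Weak Harnack inequality]\label{harnack}
Let $0<\lambda\le\Lambda_{N,s}$ and $0<q<1+\frac{2s}N$. Let $\K\subset D$ be compact and let $t_1<t_2<t_3<t_4$ belong to $I$. Put $Q_1:=\K\times(t_1,t_2)$ and $Q_2:=\K\times(t_3,t_4)$. There is $C>0$ such that, for every $\lambda$-supersolution $u$ in $D\times I$, the function $v:=|x|^\gamma u$ satisfies
$$
\Big(\iint_{Q_1}v^q\,d\mu\,dt\Big)^{1/q}\le C\essinf_{Q_2}v .
$$
\end{Theorem}

\begin{remark}
In \cite{AMPP} the inequality is stated for nonnegative finite energy supersolutions $v\in C([0,T);L^2(\ren,d\mu))$ of $|x|^{-2\gamma}v_t+L_\gamma v\ge0$ in $\Omega_T$, where
$$L_\gamma\varphi(x):=a_{N,s}\,\mathrm{P.V.}\!\int_{\ren}\frac{\varphi(x)-\varphi(y)}{|x|^\gamma|y|^\gamma|x-y|^{N+2s}}\,dy .$$
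This is a special case. Indeed, given $0\le\phi\in C_c^\infty((\Omega\setminus\{0\})\times(0,T))$, test with $\varphi:=|x|^\gamma\phi$ and use the symmetry of the kernel to let $L_\gamma$ act on $\varphi$. Since
$$L_\gamma\varphi=|x|^{-\gamma}\big(A\phi-\varphi A|x|^{-\gamma}\big)=|x|^{-\gamma}H\phi,$$
the function $u:=|x|^{-\gamma}v\in C([0,T);L^2(\ren))$ satisfies $\iint u(-\phi_t+H\phi)\ge0$. So it is a $\lambda$-supersolution in $\Omega_T$. The set $\K$ is a ball in \cite{AMPP}. It has to be read as compactly contained in $\Omega$, because solutions of the Dirichlet problem vanish on $\partial\Omega$.
\end{remark}

The change of variables $(x,t)\mapsto(Rx,R^{2s}t)$ preserves $\lambda$-supersolutions, so we assume in the proofs that $D\subset B_1$. Given $\K$, fix $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ near $\K\cup\{0\}$. Let $h_\beta$ and $K$ be as in Lemma \ref{cutpowers}. Fix an integer $k\ge\gamma/(2s)$ and set
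$$\kappa:=\lambda-\Psi\big(\gamma-\tfrac\gamma k\big)>0,\qquad\PP g:=g_t+Hg+\ell(g(\cdot,t)).$$

\begin{Lemma}[The barrier]\label{barrier}
For $0<\beta<\gamma$ and $t\ge0$, let
$$
w(x,t):=e^{-Kt}\sum_{j=0}^k\frac{(\kappa t)^j}{j!}\,h_{j\beta/k}(x).
$$
Then $w(\cdot,0)=\eta$, $\PP w\le0$ for $0<|x|\le1$, and
\begin{equation}\label{size}
e^{-Kt}\frac{(\kappa t)^k}{k!}\,h_\beta\le w\le e^{\kappa t}h_\beta .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\beta_j:=j\beta/k$. The function $h_b$ is nondecreasing in $b$, which gives \eqref{size}. We have $\lambda-\Psi(\beta_j)\ge\kappa$ for $j<k$, and $\lambda-\Psi(\beta_k)\ge0$. Hence, by Lemma \ref{cutpowers},
$$
\PP w\le\kappa e^{-Kt}\sum_{j=0}^{k-1}\frac{(\kappa t)^j}{j!}\big(h_{\beta_{j+1}}-h_{\beta_j+2s}\big).
$$
Every term is nonpositive, since $\beta_{j+1}\le\beta_j+2s$.
\end{proof}

The numbers $K$, $k$, $\kappa$ do not depend on $\beta$, so we can let $\beta\uparrow\gamma$ at the end of each argument. Until then $w$ is negligible at the origin compared with $\delta|x|^{-\gamma}$, for any $\delta>0$. This keeps the next two proofs away from the singularity, also when $\lambda=\Lambda_{N,s}$.

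\begin{Lemma}\label{lower}
Let $\K\subset D$ be compact and let $t_1<t_2<t_3<t_4$ belong to $I$. There is $C$ such that every $\lambda$-supersolution $u$ in $D\times I$ satisfies
$$
\int_{t_1}^{t_2}\|u(t)\|_{\Ls}\,dt\le C\essinf_{\K\times(t_3,t_4)}|x|^\gamma u .
$$
\end{Lemma}

\begin{proof}
Fix $\beta\in(0,\gamma)$ and $\delta>0$. Let $u_\e$ be the mollification of $u$ in $(x,t)$ at a small scale $\e$, and put $m_\e(t):=\ell(u_\e(t))$. Then $m_\e$ is continuous and converges to $\ell(u(\cdot))$ in $L^1(t_1,t_4)$. For $x\ne0$ and $t\in[t_1,t_4]$ define
$$
W(x,t):=\int_{t_1}^tm_\e(\tau)\,w(x,t-\tau)\,d\tau,\qquad Z:=u_\e-W+\delta e^{t-t_1}|x|^{-\gamma}.
$$
We claim that $Z>0$ if $\e$ is small.

By \eqref{size}, $W\le C_1h_\beta$ with $C_1$ independent of $\e$. Choose $r>0$ with $C_1r^{\gamma-\beta}<\delta$. Then $Z>0$ whenever $x$ is outside the compact set $\Sigma:=\supp\eta\setminus B_r\subset D\setminus\{0\}$. Also $Z>0$ at $t=t_1$. If the claim fails, there is a first time $t_0>t_1$ at which $Z$ vanishes, say at $x_0\in\Sigma$. Then $Z(\cdot,t_0)\ge0$ and $Z_t(x_0,t_0)\le0$, so \eqref{touch} yields
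\begin{equation}\label{contact}
\PP Z(x_0,t_0)\le0 .
\end{equation}
On the other hand, mollifying the inequality for $u$ gives $\partial_tu_\e+Au_\e\ge\lambda(|x|+\e)^{-2s}u_\e$ on $\Sigma\times[t_1,t_4]$. On this set we therefore have
$$
\PP u_\e\ge m_\e-C_r\e\,u_\e,\qquad\PP W\le m_\e\eta\le m_\e,\qquad\PP\big(e^{t-t_1}|x|^{-\gamma}\big)\ge1 .
$$
The second inequality comes from Lemma \ref{barrier} and the third from $H|x|^{-\gamma}=0$. At $(x_0,t_0)$ we have $u_\e\le W\le C_1r^{-\beta}$. Thus $\PP Z(x_0,t_0)\ge\delta-C_rC_1r^{-\beta}\e$, which contradicts \eqref{contact} for small $\e$. The claim is proved.

Let $\e\to0$ and then $\delta\to0$. By \eqref{size}, almost everywhere in $\K\times(t_3,t_4)$,
$$
u(x,t)\ge\int_{t_1}^{t_2}\ell(u(\tau))\,w(x,t-\tau)\,d\tau\ge c\,|x|^{-\beta}\int_{t_1}^{t_2}\|u(\tau)\|_{\Ls}\,d\tau,
$$
with $c>0$ independent of $\beta$ and $u$. Finally let $\beta\uparrow\gamma$.
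\end{proof}

\begin{Lemma}\label{dual}
Let $\K\subset D$ be compact and let $t_1<t_2<t_3$ belong to $I$. There is $C$ such that, for every $\lambda$-supersolution $u$ in $D\times I$, the measure $\nu:=u_t+Hu$ satisfies
$$
\int_{\K\times[t_1,t_2]}|x|^{-\gamma}\,d\nu\le C\int_{t_2}^{t_3}\|u(t)\|_{\Ls}\,dt .
$$
\end{Lemma}

\begin{proof}
Fix $m\in C_c^\infty(t_2,t_3)$ with $0\le m\le1$, $m\not\equiv0$. Fix a smooth nondecreasing $\zeta(t)$ that vanishes to the left of some point of $I$ and equals $1$ for $t\ge t_1$. For $\beta\in(0,\gamma)$ put
$$W(x,t):=\zeta(t)\int_0^\infty m(t+\tau)\,w(x,\tau)\,d\tau .$$
This function is smooth for $x\neq0$ and has compact support in $D\times I$. By \eqref{size}, $W\le Ch_\beta$ everywhere and $W\ge ch_\beta$ for $t\in[t_1,t_2]$, with $c>0$ independent of $\beta$. Integrating by parts in $\tau$, and using $\zeta'\ge0$ and Lemma \ref{barrier}, we get for $0<|x|\le1$
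\begin{equation}\label{backward}
-W_t+HW\le\zeta(t)\Big(m(t)\eta+\int_0^\infty m(t+\tau)\,(w_\tau+Hw)\,d\tau\Big)\le m(t)\eta .
\end{equation}

Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. For $\delta>0$ define
$$\phi:=\delta|x|^{-\gamma}\,\Phi\big(|x|^\gamma W/\delta\big)\ge0 .$$
Since $\beta<\gamma$, $\phi$ vanishes near $x=0$, so $\phi\in C_c^\infty((D\setminus\{0\})\times I)$. Fix $(x_0,t_0)$ with $x_0\ne0$, and let $\xi:=|x_0|^\gamma W(x_0,t_0)/\delta$. By convexity,
$$g:=\phi-\Phi'(\xi)W-\delta\big(\Phi(\xi)-\xi\Phi'(\xi)\big)|x|^{-\gamma}$$
is nonnegative and vanishes at $(x_0,t_0)$. At that point, then, $g_t=0$ and $Hg\le0$. As $H|x|^{-\gamma}=0$, it follows that
$$-\phi_t+H\phi\le\Phi'(\xi)\,(-W_t+HW)\le m\eta\qquad\text{at }(x_0,t_0).$$
Here we used \eqref{backward} and $0\le\Phi'\le1$ if $|x_0|\le1$, and $\Phi'(\xi)=0$ otherwise. Consequently
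$$\int\phi\,d\nu=\iint u\,(-\phi_t+H\phi)\le\iint u\,m\,\eta\le C\int_{t_2}^{t_3}\|u(t)\|_{\Ls}\,dt .$$
As $\delta\to0$, $\phi\to W$ at every point with $x\ne0$. We conclude by Fatou's lemma, first as $\delta\to0$ and then as $\beta\uparrow\gamma$.
\end{proof}

Sections \ref{sec5} and \ref{sec6} use only these two lemmas. To reach the exponent $q$ in Theorem \ref{harnack} we add the smoothing effect of the free kernel.

\begin{proof}[Proof of Theorem \ref{harnack}]
Since $\mu(\K)<\infty$, we may assume $q>1$. Note that $q<2$. Let $\beta:=\gamma(2-q)/q\in(0,\gamma)$, so that $v^q\,d\mu=(|x|^{-\beta}u)^q\,dx$. Choose $\rho>0$ such that $t_2+\rho<t_3$ and
$$Q':=(\K+\overline{B_\rho})\times[t_1-\rho,t_2]\subset D\times I .$$
By Lemma \ref{lower}, it suffices to prove
\begin{equation}\label{goal}
\big\||x|^{-\beta}u\big\|_{L^q(Q_1)}\le CM,\qquad M:=\int_{t_1-\rho}^{t_2+\rho}\|u(t)\|_{\Ls}\,dt .
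\end{equation}
Fix cut-off functions $\chi\in C_c^\infty(B_\rho)$ and $\zeta\in C_c^\infty(-\rho,\rho)$, with values in $[0,1]$ and equal to $1$ near $0$.

\smallskip
\emph{Step 1: the right hand side.} On $(D\setminus\{0\})\times I$ consider the measure $\sigma:=u_t+Au\ge\lambda|x|^{-2s}u$. For $\lambda':=\Psi(\beta)<\lambda$ we have $u_t+H_{\lambda'}u\ge(1-\lambda'/\lambda)\sigma$. So Lemma \ref{dual}, with $(\lambda',\beta)$ in place of $(\lambda,\gamma)$, gives
\begin{equation}\label{sigma}
\int_{Q'}|x|^{-\beta}\,d\sigma\le CM .
\end{equation}
For the same reason, $\sigma$ and $|x|^{-2s}u$ have finite mass on every compact subset of $D\times I$.

It follows that $u_t+Au=\sigma$ in all of $D\times I$. Indeed, let $\phi\in C_c^\infty(D\times I)$ and $\phi_\e:=\chi(x/\e)\phi$, $\e\le1$. The equation can be tested with $\phi-\phi_\e$. By scaling,
$$|A\phi_\e|\le C\e^N(\e+|x|)^{-N-2s}\le C\min\{|x|^{-2s},|x|^{-N-2s}\},$$
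so all the terms containing $\phi_\e$ tend to $0$ by dominated convergence.

\smallskip
\emph{Step 2: representation.} Let $P(x,t):=\zeta(t)\chi(x)p_t(x)\mathbf 1_{\{t>0\}}$. Then $(\partial_t+A)P=\delta_{(0,0)}+R$, where
$$R:=\big(\zeta'\chi p_t+\zeta\,[A(\chi p_t)-\chi Ap_t]\big)\mathbf 1_{\{t>0\}} .$$
By \eqref{kernel} and Lemma \ref{commutator}, $|R(x,t)|\le C\omega(x)\mathbf 1_{(0,\rho)}(t)$. Test $u_t+Au=\sigma$ with the function $(y,\tau)\mapsto\iint P(x-y,t-\tau)\psi(x,t)\,dx\,dt$, where $\psi$ is smooth and supported near $\overline{Q_1}$. Since $\psi$ is arbitrary, we get
\begin{equation}\label{repr}
u=P*\sigma-R*u\le P*\sigma+CM\qquad\text{a.e. in }Q_1 .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} We have $\int p_t(x-y)|x|^{-\beta q}\,dx\le C|y|^{-\beta q}$. To see this, use $\int p_t=1$ where $|x|\ge|y|/2$, and $p_t(x-y)\le C|y|^{-N}$ together with $\beta q<N$ where $|x|<|y|/2$. Hence, by \eqref{kernel},
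$$
\iint\big(|x|^{-\beta}P(x-y,t)\big)^q\,dx\,dt\le C|y|^{-\beta q}\int_0^\rho t^{-\frac{N(q-1)}{2s}}\,dt .
$$
The last integral is finite because $q<1+\frac{2s}N$. Minkowski's inequality now gives
$$\big\||x|^{-\beta}(P*\sigma)\big\|_{L^q(Q_1)}\le C\int_{Q'}|y|^{-\beta}\,d\sigma(y,\tau).$$
With \eqref{sigma} and \eqref{repr}, this proves \eqref{goal}.
\end{proof}

We record the growth rate contained in Lemma \ref{lower}.

\begin{Corollary}\label{rate}
Let $0<\lambda\le\Lambda_{N,s}$ and let $u\not\equiv0$ be a $\lambda$-supersolution in $D\times I$. Then $u\ge c|x|^{-\gamma}$, with $c>0$, in some open cylinder $B_r\times J\subset D\times I$. If $u$ is positive in $D\times I$, such a bound holds on every compact subset of $D\times I$.
\end{Corollary}

\section{The linear problem: the role of the parameter $\lambda$}\label{sec5}

We begin with the condition that the data must satisfy.

\begin{Theorem}\label{necessary}
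Let $0<\lambda\le\Lambda_{N,s}$. If $(P_0)$ has a weak supersolution, then for every $T'<T$
$$\int_\Omega|x|^{-\gamma}u_0\,dx+\int_0^{T'}\!\!\int_\Omega|x|^{-\gamma}f\,dx\,dt<\infty .$$
\end{Theorem}

\begin{proof}
The data are integrable, so only a ball $\overline{B_r}\subset\Omega$ matters. Use Remark \ref{extension} and apply Lemma \ref{dual} on $\overline{B_r}\times[0,T']$.
\end{proof}

For the converse, and for the semilinear problem, we use the truncated problems of \cite{AMPP}. Let $U_0:=\G(\min\{u_0,1\},\min\{f,1\})$ and, for $n\ge1$,
\begin{equation}\label{scheme}
U_n:=\G(\min\{u_0,n\},F_n),\qquad F_n:=\frac{\lambda U_{n-1}}{|x|^{2s}+\frac1n}+\theta U_{n-1}^p+\min\{f,n\}.
\end{equation}
By induction, each $U_n$ is bounded, and $U_n$ and $F_n$ are nondecreasing in $n$. The $U_n$ are positive in $\Omega_T$, as \cite{AMPP} requires, exactly when
\begin{equation}\label{nontrivial}
\|u_0\|_{L^1(\Omega)}+\|f\|_{L^1(\Omega\times(0,\tau))}>0\qquad\text{for every }\tau\in(0,T).
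\end{equation}

\begin{Lemma}\label{limit}
If $(F_n)$ is bounded in $L^1(\Omega_T)$, then $u:=\lim U_n$ is the minimal weak solution of $(P_\theta)$. This is the case whenever $(P_\theta)$ has a weak supersolution.
\end{Lemma}

\begin{proof}
By monotone convergence, $F_n\to F:=\lambda|x|^{-2s}u+\theta u^p+f$ in $L^1(\Omega_T)$, and $u=\G(u_0,F)$. So $u$ is a weak solution. If $\bar u$ is a weak supersolution with right hand side $\bar F$, then \eqref{duhamel} and induction give $U_n\le\bar u$ and $F_n\le\bar F$.
\end{proof}

\begin{Theorem}\label{sufficient}
Let $0<\lambda\le\Lambda_{N,s}$, $|x|^{-\gamma}u_0\in L^1(\Omega)$ and $|x|^{-\gamma}f\in L^1(\Omega_T)$. Then $(P_0)$ has a weak solution, which is positive under \eqref{nontrivial}.
\end{Theorem}

\begin{proof}
Take $z$ and $g=\lambda|x|^{-2s}z+|x|^{-2s}$ from Lemma \ref{super}, with $\beta=0$. Then $\int_0^tS_\tau g\,d\tau\le z$ for all $t$. By the symmetry of $S_t$ and $U_{n-1}\le U_n$,
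$$
\iint_{\Omega_T}gU_n\le\int_\Omega zu_0+\iint_{\Omega_T}zF_n\le\int_\Omega zu_0+\iint_{\Omega_T}zf+\lambda\iint_{\Omega_T}\frac{zU_n}{|x|^{2s}} .
$$
The last term is finite since $U_n$ is bounded, and it also appears on the left. Canceling it leaves
$$\iint_{\Omega_T}\frac{U_n}{|x|^{2s}}\le\int_\Omega zu_0+\iint_{\Omega_T}zf<\infty .$$
So Lemma \ref{limit} applies.
\end{proof}

Above the Hardy constant there are no nontrivial supersolutions, even locally.

\begin{Proposition}\label{large}
If $\lambda>\Lambda_{N,s}$, every $\lambda$-supersolution in $D\times I$ is zero. In particular, $(P_\theta)$ has no positive weak supersolution.
\end{Proposition}

\begin{proof}
Such a $u$ is a $\Lambda_{N,s}$-supersolution, with measure $\nu\ge(\lambda-\Lambda_{N,s})|x|^{-2s}u$. If $u\not\equiv0$, Corollary \ref{rate} gives $u\ge c|x|^{-\frac{N-2s}2}$ in a cylinder $B_r\times J$. There $|x|^{-\frac{N-2s}2}\nu\ge c'|x|^{-N}$, which contradicts Lemma \ref{dual}.
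\end{proof}

The corresponding blow up is part of Theorem \ref{blowup} below.

\begin{remark}
We also recover the result of Brezis--Cabr\'e type \cite{BC} proved in \cite{AMPP}: if $p>1$, a weak supersolution $u\geq 0$ of $u_t+Au=|x|^{-2s}u^p$ is zero. Otherwise \eqref{duhamel} gives $u\ge c>0$ in a cylinder $B_r\times J$, where $u$ is then a $\lambda$-supersolution for a small $\lambda>0$. By Corollary \ref{rate}, $u^{p-1}\ge2\Lambda_{N,s}$ in a smaller cylinder. This contradicts Proposition \ref{large}.
\end{remark}

\section{Nonexistence and existence for the semilinear problem}\label{sec6}

\subsection{The range $p\ge p_+(\lambda,s)$: nonexistence and complete blow up}

\begin{Theorem}\label{nonexistence}
Let $0<\lambda\le\Lambda_{N,s}$ and $p\ge p_+(\lambda,s)$. If $u$ is a $\lambda$-supersolution in $D\times I$ and $u_t+Hu\ge u^p$ as measures, then $u\equiv0$. In particular, $(P_1)$ has no nonzero weak supersolution.
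\end{Theorem}

\begin{proof}
Suppose $u\not\equiv0$. Since $\gamma(p-1)\ge2s$, Corollary \ref{rate} gives $u^{p-1}\ge c|x|^{-2s}$ in a cylinder $B_r\times J$. There $u$ is a nonzero $(\lambda+c)$-supersolution, so $\lambda+c\le\Lambda_{N,s}$ by Proposition \ref{large}. By Corollary \ref{rate} again, $u\ge c'|x|^{-\gamma'}$ in a smaller cylinder, with $\gamma':=\Psi^{-1}(\lambda+c)>\gamma$. Now $\gamma'(p-1)>2s$, so after shrinking the ball we have $u^{p-1}\ge\Lambda_{N,s}|x|^{-2s}$. In this last cylinder $u$ is a nonzero $(\lambda+\Lambda_{N,s})$-supersolution, against Proposition \ref{large}.
\end{proof}

\begin{Theorem}\label{blowup}
Assume \eqref{nontrivial}. Suppose either that $\lambda>\Lambda_{N,s}$, or that $\theta=1$, $\lambda\le\Lambda_{N,s}$ and $p\ge p_+(\lambda,s)$. Then the functions \eqref{scheme} satisfy $U_n\to\infty$ uniformly on compact subsets of $\Omega_T$.
\end{Theorem}

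\begin{proof}
Fix $\overline{B_r}\subset\Omega$ and $0<\tau<T/2$, and let $Q:=B_r\times(0,\tau)$. Suppose that $\iint_QU_n$ stays bounded. Then $u:=\mathbf 1_{B_r}\lim U_n$ is integrable and positive in $Q$. For $0\le\phi\in C_c^\infty(Q)$ we have $A\phi\le0$ outside $B_r$, and so
$$\iint_QF_n\phi\le\iint_QU_n\,(-\phi_t+A\phi).$$
Letting $n\to\infty$, we find $u_t+Hu\ge\theta u^p$ in $Q$. This contradicts Proposition \ref{large} or Theorem \ref{nonexistence}. Hence $\iint_QU_n\to\infty$.

Now $U_n(t)\ge S_{t-t'}U_n(t')$ for $t'<t$. Average over $t'\in(0,\tau)$, and use that the kernel of $S_t$ is continuous and positive. For compact $\K\subset\Omega$ we obtain $U_n\ge c\iint_QU_n$ on $\K\times[2\tau,T)$, with $c>0$ independent of $n$.
\end{proof}

\subsection{The range $1<p<p_+(\lambda,s)$: existence}

\begin{Theorem}\label{existence}
Let $0<\lambda\le\Lambda_{N,s}$ and $1<p<p_+(\lambda,s)$.
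\begin{enumerate}
\item There is $\e>0$, independent of $T$, such that $(P_1)$ has a weak solution whenever $u_0\le\e|x|^{-\gamma}$ and $f\le\e|x|^{-2s}$.
\item Let $f=0$ and $u_0\le\bar w$, where $\bar w\ge0$ is a time independent weak (respectively, energy) supersolution of the equation. Then $(P_1)$ has a weak (respectively, energy) solution for every $T$.
\end{enumerate}
These solutions are positive under \eqref{nontrivial}.
\end{Theorem}

\begin{proof}
(1) Since $\gamma p<\gamma+2s$, there is $\beta\in[0,\gamma)$ with $\gamma p\le\beta+2s$. Take $z$ and $g$ from Lemma \ref{super}. Then $z^p\le C|x|^{-\beta-2s}$ in $\Omega$. Choosing first $\delta$ and then $\e$ small, we have in $\Omega$
$$(\delta z)^p\le\tfrac\delta2|x|^{-\beta-2s},\qquad f\le\tfrac\delta2|x|^{-\beta-2s},\qquad u_0\le\delta z .$$
By induction, $F_n\le\delta g$ and $U_n\le\delta\,\G(z,g)\le\delta z$. So Lemma \ref{limit} applies.

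(2) The weak case is contained in Lemma \ref{limit}. In the energy case we have, by definition, $\bar w\in H^s(\ren)$ and $\bar F:=\lambda|x|^{-2s}\bar w+\bar w^p\in H^{-s}(\Omega)$. Comparison and induction give $U_n\le\bar w$ and $0\le F_n\le\bar F$. Hence, for $\varphi\in H_0^s(\Omega)$,
$$\Big|\int_\Omega F_n\varphi\Big|\le\int_\Omega\bar F|\varphi|\le\|\bar F\|_{H^{-s}}\|\varphi\|_{H_0^s}.$$
Therefore $U_n$ is bounded in $L^2(0,T;H_0^s(\Omega))$, and $F_n$ and $\partial_tU_n$ are bounded in $L^2(0,T;H^{-s}(\Omega))$. Passing to weak limits in $\partial_tU_n+AU_n=F_n$, we see that $\lim U_n$ is an energy solution.
\end{proof}

\appendix
\section{A cut-off estimate}\label{app}

\begin{Lemma}\label{commutator}
Let $\eta\in C_c^\infty(\ren)$ equal $1$ in $B_{3r}$. Let $g$ be smooth in $\ren\setminus\{0\}$, with
$$[g]:=\|g\|_{L^1(B_{2r})}+\|g\|_{C^2(\ren\setminus B_r)}<\infty .$$
Then $Eg:=A(\eta g)-\eta Ag$ extends continuously to $\ren$, and $|Eg|\le C[g]\,\omega$ with $C$ independent of $g$. Moreover, $E(|\cdot|^{-\beta})(x)$ is jointly continuous in $(x,\beta)\in\ren\times[0,N)$.
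\end{Lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(B_{2r})$ equal to $1$ in $B_r$, and split $g=g_1+g_2$ with $g_1:=\vartheta g$. Since $\eta g_1=g_1$,
$$Eg_1(x)=a_{N,s}\,(\eta(x)-1)\int_{B_{2r}}\frac{g_1(y)}{|x-y|^{N+2s}}\,dy\qquad\text{for }|x|\ge3r,$$
and $Eg_1=0$ in $B_{3r}$. In this integral $|x-y|\ge|x|/3$, so $|Eg_1|\le C[g]\,\omega$. Next, $\|g_2\|_{C^2(\ren)}\le C[g]$, and in the formula
$$Ag_2(x)=\frac{a_{N,s}}2\int_{\ren}\frac{2g_2(x)-g_2(x+y)-g_2(x-y)}{|y|^{N+2s}}\,dy$$
the numerator is at most $C[g]\min\{1,|y|^2\}$ in absolute value. The same holds for $\eta g_2$, which is supported in $\supp\eta$. Thus $|\eta Ag_2|+|A(\eta g_2)|\le C[g]\,\omega$. Both continuity statements follow from these formulas by dominated convergence.
\end{proof}

\end{document}
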